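# A short proof of the smoothed FPTAS for congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannakopoulos proved that, in congestion games with randomly perturbed costs, every sequence of $(1+\varepsilon)$-improving moves ends after an expected polynomial number of steps. We give a two-step proof that covers all four of his cost models and improves each of his bounds. The new observation is that every move involves two different resources, so the cheapest resource can be ignored. The probabilistic part then takes one line. For general costs, the bound drops from $\tilde O(\varepsilon^{-1}\phi n^2m^3)$ to $(1+1/\varepsilon)\,\phi n^2m^2$.

## 1. Setting and result

A *congestion game* has $n$ players and a set $R$ of $m$ resources. Each resource $r$ has a cost function $c_r:\{1,\dots,n\}\to\mathbb R_{\ge0}$, which need not be monotone. Each player $i$ chooses a strategy $s_i$ from a given family of nonempty subsets of $R$. In a profile $s$, let $\ell_r(s)$ be the number of players using $r$. Player $i$ pays
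$$C_i(s)=\sum_{r\in s_i}c_r(\ell_r(s)).$$
In a *network* game, the resources are the edges of a directed graph, and a player's strategies are the simple paths between her two terminals.

Fix $\varepsilon>0$. A *move* $s\to s'$ is a change of strategy by one player $i$ such that $(1+\varepsilon)\,C_i(s')<C_i(s)$. A profile with no available move is a *$(1+\varepsilon)$-approximate pure Nash equilibrium*. The *$(1+\varepsilon)$-better-response dynamics* makes moves until none is available.

Let $T$ be the maximum length of a sequence of moves. The maximum is taken after the costs are drawn, so a bound on $T$ covers every starting profile and every pivoting rule.

For $\phi\ge1$, a random variable is *$\phi$-smooth* if it takes values in $[0,1]$ and has density at most $\phi$. We use the four models of [1], the first three of which come from [2]. In each model the parameters written with the letter $a$ are independent and $\phi$-smooth. Everything else is fixed in advance by an adversary.

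* **(a) General costs.** $c_r(\ell)=a_{r,\ell}$.
* **(b) Step functions.** $c_r(\ell)=\sum_{j:\,b_{r,j}\le\ell}a_{r,j}$, with integer break points $1=b_{r,1}<\dots<b_{r,d_r}\le n$. Here $d=\sum_r d_r\le nm$.
* **(c) Polynomials of constant degree $d$.** $c_r(\ell)=\sum_{j\in J_r}a_{r,j}\ell^j$, where $J_r\subseteq\{0,\dots,d\}$.
* **(d) Fair cost sharing.** $c_r(\ell)=a_r/\ell$.

Write $H_n=1+\frac12+\dots+\frac1n$.

**Theorem.** *In each of the four models, including their network versions, the $(1+\varepsilon)$-better-response dynamics always reaches a $(1+\varepsilon)$-approximate pure Nash equilibrium, and $\mathbb E[T]$ is at most the quantity in the middle column.*

| Model | Bound proved here | Previous bound [1] |
|---|---|---|
| (a) | $(1+1/\varepsilon)\,\phi\,n^2m^2$ | $\tilde O(\varepsilon^{-1}\phi\,n^2m^3)$ |
| (b) | $(1+1/\varepsilon)\,\phi\,nmd$ | $\tilde O(\varepsilon^{-1}\phi\,nmd^2)$ |
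| (c) | $(1+1/\varepsilon)\,\phi\,(d+1)\,n^{d+1}m^2$ | $\tilde O(\varepsilon^{-1}\phi\,n^{d+1}m^3)$ |
| (d) | $(1+1/\varepsilon)\,\phi\,nm^2H_n$ | $\tilde O(\varepsilon^{-1}\phi\,nm^3)$ |

In particular, $\mathbb E[T]\le(1+1/\varepsilon)\operatorname{poly}(\phi,n,m)$, which is Theorem 1 of [1].

As noted in [1], each iteration takes polynomially many arithmetic operations, because a best response is found by scanning the strategy list or by a shortest-path computation. The dynamics is therefore a smoothed FPTAS. Without perturbation, finding an $\alpha$-approximate pure equilibrium is PLS-complete for every constant $\alpha$ [3].

## 2. The previous proof, and what is new

The simplest proof and the best bounds that I know of are in the April 2024 version of [1]. That version already includes simplifications credited to an anonymous EC'24 reviewer. Its proof has three parts.

1. Rosenthal's potential bounds $T$ by a multiple of $1/a_{\min}$, where $a_{\min}$ is the smallest random parameter.
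2. Since $\mathbb E[1/a_{\min}]$ can be infinite, a second bound $T\le(n+1)^m$ is proved by counting load vectors.
3. A probabilistic lemma bounds the expected minimum of the two bounds. It uses stochastic domination by uniform variables, the density of a reciprocal order statistic, and a split integral.

Part 3 can be shortened by a union bound and a harmonic sum. That route still needs part 2, and it still loses a factor of $\ln\big((n+1)^m\big)$.

We keep the potential argument of part 1 and add one observation: it still works when any one resource is left out of the minimum. This removes part 2 and replaces part 3 by a single conditional expectation. The proof needs no count of states, no truncation and no computation of densities or integrals. It relies on no outside result.

## 3. Proof

Rosenthal's potential [4] is
$$\Phi(s)=\sum_{r\in R}\ \sum_{\ell=1}^{\ell_r(s)}c_r(\ell).$$
Suppose player $i$ switches from $s_i$ to $s_i'$. Both $\Phi$ and $C_i$ lose $c_r(\ell_r(s))$ for each $r\in s_i\setminus s_i'$, and both gain $c_r(\ell_r(s)+1)$ for each $r\in s_i'\setminus s_i$. Hence
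$$\Phi(s)-\Phi(s')=C_i(s)-C_i(s'). \tag{1}$$
Every move lowers $\Phi$, and the game is finite. So the dynamics always stops, and by definition it stops at an approximate equilibrium.

Let $w_r=\min_\ell c_r(\ell)$ be the least that resource $r$ can cost.

**Proposition.** *Suppose the cost functions of different resources are independent. Suppose also that there are constants $U$ and $\kappa$ such that*
$$\sum_{r\in R}\sum_{\ell=1}^n c_r(\ell)\le U\quad\text{always},\qquad \Pr[w_r\le x]\le\kappa x\quad\text{for all } r\in R,\ x\ge0 .$$
*Then $\mathbb E[T]\le(1+1/\varepsilon)\,U\kappa m$.*

*Proof.* If $m=1$ there are no moves, so assume $m\ge2$. Put
$$A=(1+1/\varepsilon)\,U,\qquad M_r=\min_{q\ne r}w_q .$$
The variable $M_r$ is independent of $w_r$. It is almost surely positive, by the hypothesis with $x=0$.

**Step 1: any one resource can be ignored.** Fix $r$, and consider a move $s\to s'$ by player $i$. The sets $s_i$ and $s_i'$ are distinct and nonempty, so one of them contains a resource other than $r$. Thus one of the costs $C_i(s)$, $C_i(s')$ is at least $M_r$. The larger one is $C_i(s)$, so $C_i(s)\ge M_r$. By (1),
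$$\Phi(s)-\Phi(s')>\frac{\varepsilon}{1+\varepsilon}\,C_i(s)\ge\frac{\varepsilon}{1+\varepsilon}\,M_r. \tag{2}$$
Since $0\le\Phi\le U$, it follows that
$$T\le A/M_r\qquad\text{for every } r\in R. \tag{3}$$

**Step 2: ignore the cheapest one.** A resource minimizing $w_r$ satisfies $w_r\le M_r$. Applying (3) to that resource gives
$$T\le\sum_{r\in R}\frac{A}{M_r}\,\mathbf 1[w_r\le M_r].$$
By independence, $\Pr[w_r\le M_r\mid M_r]\le\kappa M_r$. Therefore
$$\mathbb E[T]\le\sum_{r\in R}\mathbb E\left[\frac{A}{M_r}\cdot\kappa M_r\right]=A\kappa m.\qquad\blacksquare$$

*Proof of the Theorem.* Different resources use disjoint sets of parameters, so their cost functions are independent. Every parameter $a$ satisfies $a\le1$ and $\Pr[a\le x]\le\phi x$. This gives the following values of $\kappa$ and $U$. In row (c), assume for now that every $J_r$ is nonempty, and fix some $j_r\in J_r$.

| Model | Least cost | $\kappa$ | Upper bound on $c_r(\ell)$ | $U$ |
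|---|---|---|---|---|
| (a) | $w_r=\min_\ell a_{r,\ell}$ | $n\phi$ (union bound) | $1$ | $nm$ |
| (b) | $w_r=a_{r,1}$ | $\phi$ | $d_r$ | $nd$ |
| (c) | $w_r\ge a_{r,j_r}$ | $\phi$ | $(d+1)n^d$ | $(d+1)n^{d+1}m$ |
| (d) | $w_r=a_r/n$ | $n\phi$ | $1/\ell$ | $mH_n$ |

The Proposition now gives the four bounds. Nothing depends on how the strategies are represented, so network games are included.

It remains to treat the degenerate case of (c) in which some $J_r$ is empty, so that $c_r\equiv0$. Delete all such resources, leaving $m'\le m-1$. No player's cost changes, but some strategies may become empty. A player using an empty strategy pays $0$ and never moves again, so at most $n$ moves in any sequence involve an empty strategy.

If $m'\le1$, there are no other moves. If $m'\ge2$, all other moves satisfy (2), so (3) and Step 2 hold with $T-n$ in place of $T$. Put $K=(1+1/\varepsilon)\phi(d+1)n^{d+1}$, and note that $K\ge n$. In both cases,
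$$\mathbb E[T]\le n+K(m')^2\le Km^2 .\qquad\blacksquare$$

## 4. Credit for the ideas

The potential is Rosenthal's [4]. Bounding its decrease by a lower bound on the mover's cost is taken from [1].

Step 2 fixes all the random weights but one and compares the remaining weight with a threshold determined by the others. This is the device behind the isolation lemma of Mulmuley, Vazirani and Vazirani [5], which Beier and Vöcking [6] used in smoothed analysis.

Inequality (3) says that $T$ is controlled by the *second* smallest $w_r$. That value is at most $x$ with probability $O(x^2)$, whereas the smallest value can have probability of order $x$. It is known from the analysis of 2-opt that such a superlinear bound avoids paying the logarithm of the number of states; see Manthey and Veenstra [7, Lemma 2.2], restated in [8, Lemma 1]. To my knowledge, inequality (3), the resulting proof and the four improved bounds are new.
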